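\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}

\begin{document}

\centerline{\large\bf The path to the leftmost particle of a branching random walk:}
\centerline{\large\bf a short proof by shuffling}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} For a supercritical branching random walk in the boundary case, X.~Chen proved that the rescaled ancestral path of the leftmost particle converges in law to a Brownian excursion. We give a short proof under the same assumptions, by permuting the middle steps of the path. It treats lattice and non-lattice displacements together. It needs no tail asymptotics for the minimum, no local limit theorem and no invariance principle for conditioned random walks.\par}
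\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\mathcal L$ be a point process on $\R$. A branching random walk starts from a single particle $\varnothing$ at $0$, and each particle has children whose displacements from it form an independent copy of $\mathcal L$. We write $\T$ for the genealogical tree, $|u|$ for the generation of a particle $u$, and $V(u)$ for its position. We work in the boundary case,
\begin{equation}\label{boundary}
\E\Big[\sum_{|u|=1}1\Big]>1,\qquad
\E\Big[\sum_{|u|=1}\ee^{-V(u)}\Big]=1,\qquad
\E\Big[\sum_{|u|=1}V(u)\ee^{-V(u)}\Big]=0.
\end{equation}
With $X:=\sum_{|u|=1}\ee^{-V(u)}$ and $\widetilde X:=\sum_{|u|=1}V(u)_+\ee^{-V(u)}$, the integrability assumptions are
\begin{gather}
\sigma^2:=\E\Big[\sum_{|u|=1}V(u)^2\ee^{-V(u)}\Big]<\infty,\label{variance}\\
\E[X(\log_+X)^2]<\infty,\qquad \E[\widetilde X\log_+\widetilde X]<\infty.\label{xlogx}
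\end{gather}
Note that (\ref{boundary}) forces $\sigma>0$.

Let $I_n:=\inf\{V(u):|u|=n\}$, with $\inf\emptyset:=\infty$. The events $\{I_n<\infty\}$ decrease to the survival event $\mathscr S$, which has positive probability. On $\{I_n<\infty\}$, let $m^{(n)}$ be uniform among the finitely many particles of generation $n$ located at $I_n$. Let $I_n(k)$ be the position of its ancestor in generation $k$, and put
$$
Y_n(s):=\frac{I_n(\lfloor sn\rfloor)}{\sigma\sqrt n},\qquad 0\le s\le1 .
$$

\begin{theorem}[Chen \cite{chen}]\label{main}
Assume (\ref{boundary})--(\ref{xlogx}). Under $\P(\,\cdot\mid\mathscr S)$, the process $Y_n$ converges in law in $D([0,1],\R)$ to the normalized Brownian excursion $e$.
\end{theorem}

\begin{remark}\rm
The proof in \cite{chen} refines the method of A\"id\'ekon \cite{aidekon}. It establishes a functional local limit theorem for a walk above two barriers, finds the limit of $Y_n$ given $\{I_n\le\frac32\ln n-z\}$ for large $z$, and removes this conditioning along a stopping line. It relies on A\"id\'ekon's tail asymptotics and late-branching estimate, and the lattice case is treated separately. Chen, Madaule and Mallein \cite{cmm} follow a similar route for a particle sampled from a supercritical Gibbs measure; see also Pain \cite{pain}. None of these steps is used here. Apart from the spinal decomposition, the only result on branching random walks that we quote is the tightness of $I_n-\frac32\ln n$, a statement about the endpoint alone, and we use only its upper half.
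\end{remark}

Here is the idea. A particle is leftmost when none of the subtrees branching off its ancestral line beats it. Forget this requirement for the subtrees born between times $\delta n$ and $(1-\delta)n$. The steps in this window then matter only through their sum, so they are exchangeable, and the path in the window is asymptotically a Brownian bridge. On the scale $\sqrt n$, the forgotten requirement says only that the bridge stays positive. For small $\delta$ the ends of the bridge are close to $0$, and the result is close to an excursion. Since this argument gives the limit law up to normalization, we need only upper bounds of the right order.

Several ingredients have precedents. Obtaining a factor $n^{-3/2}$ by cutting a walk into three parts is standard (see \cite{aidekon-shi}), and so is cutting a path at its lowest point (see \cite{aidekon}). Cortines, Hartung and Louidor \cite{chl} treat extremality of the spine of a branching Brownian motion as a ballot event, read backwards in time. Identifying a limit by resampling a window is in the spirit of the Brownian Gibbs property of Corwin and Hammond \cite{corwin-hammond}.

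Section 2 gathers the known results that we use. Section 3 proves the convergence on an event of large probability, and Section 4 deduces the theorem.

We abbreviate $D([0,1],\R)$ to $D$. It carries the Skorokhod metric, which is bounded by the uniform distance. The letter $c$ denotes a finite constant whose value may change from line to line, and $\E[f;A]$ means $\E[f{\bf 1}_A]$.

\section{Change of measure and spinal decomposition}

Give the particles independent labels, uniform on $[0,1]$. Order each generation by increasing position, breaking ties by the labels. We may then take $m^{(n)}$ to be the first particle of generation $n$.

We recall the construction of Lyons \cite{lyons}. Under a new probability $\Q$, the tree has a distinguished ray $w_0=\varnothing,w_1,w_2,\dots$, the spine. The particle $w_k$ reproduces according to the law of $\mathcal L$ weighted by $X$, and $w_{k+1}$ is picked among its children $u$ with probability proportional to $\ee^{-V(u)}$. The other particles reproduce as under $\P$, and the labels remain independent and uniform. Put
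$$
S_k:=V(w_k),\qquad \xi_k:=S_k-S_{k-1},\qquad \underline S_k:=\min_{0\le j\le k}S_j .
$$
The $k$-th \emph{bush} consists of the siblings of $w_k$ and all their descendants. The $k$-th \emph{block} $B_k$ records the step $\xi_k$, the label of $w_k$, and the $k$-th bush, with its labels and with its positions measured from $S_{k-1}$. By construction the blocks are i.i.d.\ under $\Q$. By (\ref{boundary}) and (\ref{variance}), the steps are centered with variance $\sigma^2$.

\begin{fact}[\cite{lyons}]
If $\Phi(u)\ge0$ is a measurable function of the first $n$ generations and of a particle $u$ of generation $n$, then $\E[\sum_{|u|=n}\Phi(u)]=\E_\Q[\ee^{S_n}\Phi(w_n)]$.
\end{fact}
In particular, for bounded measurable $g$,
\begin{equation}\label{spine}
\E\big[g(I_n(0),\dots,I_n(n));\,I_n<\infty\big]
=\E_\Q\big[\ee^{S_n}g(S_0,\dots,S_n);\,w_n=m^{(n)}\big].
\end{equation}

Under $\P$, the process $\sum_{|u|=n}\ee^{-V(u)}$ is a non-negative martingale of mean one. The maximal inequality gives
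\begin{equation}\label{globalmin}
\P\Big(\inf_{u\in\T}V(u)<-K\Big)\le\ee^{-K},\qquad K\ge0.
\end{equation}
The same argument bounds the depth $R_k:=\sup\{S_{k-1}-V(u):u\mbox{ in the $k$-th bush}\}$, where $\sup\emptyset:=-\infty$. Under $\Q$, given the first generation and $w_1$, the sums of $\ee^{-V(u)}$ over the successive generations of the first bush form a non-negative martingale started from at most $X$. Since $\E_\Q[(\log_+X)^2]=\E[X(\log_+X)^2]<\infty$, we get
\begin{equation}\label{depth}
\Q(R_1>t)\le\Q(X>\ee^{t/2})+\ee^{-t/2}=o(t^{-2}),\qquad t\to\infty.
\end{equation}

Tightness of the centered minimum goes back to Addario-Berry and Reed \cite{abr}. We quote Mallein's version, which is proved by first and second moments and has no non-lattice assumption.

\begin{fact}[{\cite[Theorem 1.1]{mallein}}]\label{tight}
Let $X':=\sum_{|u|=1}(1+|V(u)|)\ee^{-V(u)}$. If (\ref{boundary}) and (\ref{variance}) hold and $\E[X(\log_+X')^2]<\infty$, then $(I_n-\frac32\ln n)_{n\ge1}$ is tight under $\P(\,\cdot\mid\mathscr S)$.
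\end{fact}
The last hypothesis holds in our setting, because $\E[X']<\infty$ and, on $\{X>0\}$, we have $(\log_+X')^2\le2(\log_+X)^2+2X'/X$.

\subsection{Random walks and Brownian bridges}

We need two classical upper bounds, valid for every centered walk with finite positive variance. For $k\ge0$,
\begin{align}
\Q(\underline S_k\ge-x)&\le c\,(1+x)(k+1)^{-1/2},&& x\ge0,\label{ballot}\\
\Q(x\le S_k\le x+1)&\le c\,(k+1)^{-1/2},&& x\in\R.\label{conc}
\end{align}
The first is due to Kozlov \cite{kozlov} and applies equally to $-S$. The second is the concentration function bound \cite[Chapter III]{petrov}. The only invariance principle we use is the one for sampling without replacement.

\begin{fact}[{Ros\'en; see \cite[Theorem 24.1]{billingsley}}]\label{rosen}
For each $N$, let $z_1,\dots,z_N$ be real numbers, depending on $N$, with $\sum z_i=0$ and $\sum z_i^2=1$. Let $\pi$ be a uniform permutation of $\{1,\dots,N\}$. If $\max_i|z_i|\to0$, then $(\sum_{i\le tN}z_{\pi(i)};\,0\le t\le1)$ converges in law in $D$ to the standard Brownian bridge $b$.
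\end{fact}

For $0<\delta<1/2$ and $x,y\in\R$, let $b_\delta^{x,y}$ be the process equal to $x$ on $[0,\delta]$, to $y$ on $[1-\delta,1]$, and to a Brownian bridge from $x$ to $y$ in between. By the reflection principle, the law of its minimum has no atoms. For $x,y>0$, let $e_\delta^{x,y}$ be this process conditioned to stay positive. Then
\begin{equation}\label{toexcursion}
e_\delta^{x,y}\longrightarrow e\quad\mbox{in law, as }(\delta,x,y)\to(0,0,0).
\end{equation}
Indeed, a Brownian bridge of length one from $x$ to $y$, conditioned to stay positive, is a three-dimensional Bessel bridge. It can therefore be written $|{\bf b}(s)+(1-s){\bf x}+s{\bf y}|$, where ${\bf b}$ is a standard bridge in $\R^3$, $|{\bf x}|=x$, and ${\bf y}$ is a random vector of norm $y$. This is within $\max(x,y)$ of $|{\bf b}|$, which has the law of $e$ (see \cite[Sections XI.3 and XII.4]{revuz-yor}). Brownian scaling and continuity of paths now give (\ref{toexcursion}).

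\section{Restricting to the event $\{I_n\le\frac32\ln n+K\}$}

Fix $K\ge0$ and put $a_n:=\frac32\ln n+K$. From now on, $c$ may depend on $K$. The aim of this section is the following result.

\begin{proposition}\label{restricted}
Let $F:D\to[-1,1]$ be $1$-Lipschitz, with $\E[F(e)]=0$. Then
$$
\Sigma_n:=\E\Big[F(Y_n);\ I_n\le a_n,\ \min_{0\le k\le n}I_n(k)\ge-K\Big]\longrightarrow0,\qquad n\to\infty .
$$
\end{proposition}

We first prove two lemmas. For $0\le k\le n$, let $A_k$ be the event that $w_n$ comes first among the descendants of $w_{n-k}$ in generation $n$. (We often omit $n$ from the notation for events.) These events decrease in $k$. The event $A_k$ is determined by the last $k$ blocks $B_{n-k+1},\dots,B_n$, and $\Q(A_k)=\Q(w_k=m^{(k)})$. It satisfies the same bound as a ballot event.

\begin{lemma}\label{leader}
For all $n\ge0$, we have $\Q(w_n=m^{(n)})\le c\,(n+1)^{-1/2}$.
\end{lemma}

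\noindent\textit{Proof.} We first bound $q_k:=\Q(w_k=m^{(k)},\,\underline S_k\ge0)$. Let $h:=2\ln(k+1)$. By (\ref{spine}) with $g=1$, we have $\Q(w_k=m^{(k)},\,S_k>h)\le\ee^{-h}$. With $p:=\lfloor k/3\rfloor$, the event $\{\underline S_k\ge0,\,S_k\le h\}$ implies
$$
\underline S_p\ge0,\qquad \min_{0\le i\le p}(S_{k-i}-S_k)\ge-h,\qquad 0\le S_k\le h.
$$
Apply (\ref{ballot}) to the first $p$ steps and to the last $p$ steps. Given these steps, apply (\ref{conc}) to the remaining ones. This yields
$$
q_k\le\ee^{-h}+c\,(1+h)^2(k+1)^{-3/2}\le c\,(k+1)^{-5/4}.
$$
Now suppose that $w_n=m^{(n)}$, and let $n-k$ be a time at which $S$ attains $\underline S_n$. The first $n-k$ blocks satisfy $S_{n-k}=\underline S_{n-k}$, which has probability at most $c\,(n-k+1)^{-1/2}$ by time reversal and (\ref{ballot}). The last $k$ blocks satisfy $A_k$ and $\min_{n-k\le j\le n}S_j\ge S_{n-k}$, which together have probability $q_k$. Hence
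$$
\Q(w_n=m^{(n)})\le c\sum_{k=0}^n(n-k+1)^{-1/2}(k+1)^{-5/4}\le c\,(n+1)^{-1/2},
$$
as one sees by splitting the sum at $n/2$. $\square$

\medskip

Define a finite measure by $\mu_n(E):=\E_\Q[\ee^{S_n};\,S_n\le a_n,\,E]$.

\begin{lemma}\label{free}
Let $J\subset\{1,\dots,n\}$ have $p\ge1$ elements. If $E$ is determined by the blocks $(B_k)_{k\notin J}$, then $\mu_n(E)\le c\,n^{3/2}p^{-1/2}\,\Q(E)$.
\end{lemma}

\noindent\textit{Proof.} Given these blocks, (\ref{conc}) shows that $S_n$ lies in $[a_n-j-1,a_n-j]$ with probability at most $c\,p^{-1/2}$. Multiply by $\ee^{a_n-j}$ and sum over $j\ge0$. $\square$

\medskip

\noindent\textit{Proof of Proposition \ref{restricted}.} For $1\le k\le n$, let
$$
C_k:=\{S_k\ge-K\}\cap\{\mbox{no particle of generation $n$ in the $k$-th bush precedes $w_n$}\}.
$$
Then $G:=\bigcap_{k=1}^nC_k=\{w_n=m^{(n)},\,\underline S_n\ge-K\}$. Writing $\widehat Y_n(s):=S_{\lfloor sn\rfloor}/(\sigma\sqrt n)$, we get from (\ref{spine})
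\begin{equation}\label{start}
\Sigma_n=\int_GF(\widehat Y_n)\d\mu_n,\qquad \mu_n(G)\le1.
\end{equation}
Fix $0<\delta<1/3$, and put $\eta:=\delta^{1/6}$ and $r:=\lfloor\delta n\rfloor$. We take $n$ large enough that $r\ge2$. The constants $c$ do not depend on $\delta$. Call an index $k\in\{1,\dots,n\}$ \emph{inner} if $r<k\le n-r$, and \emph{outer} otherwise. Let
$$
Z_n(s):=\frac{S_{(\lfloor sn\rfloor\vee r)\wedge(n-r)}}{\sigma\sqrt n},\qquad 0\le s\le1,
$$
be the path frozen outside the window $[r,n-r]$. The argument has three steps.

\medskip

\noindent\textit{Step (I) (The two ends of the path are small).} Let
$$
U:=\Big\{\max_{k\le r}|S_k|\le\eta\sigma\sqrt n\Big\},\qquad
U':=\Big\{\max_{k\le r}|S_n-S_{n-k}|\le\eta\sigma\sqrt n\Big\}.
$$
For $\tau:=\inf\{k:S_k<-K\}$, the bound (\ref{ballot}) gives $\E_\Q[\tau\wedge r]=\sum_{k<r}\Q(\tau>k)\le c\sqrt r$. By Doob's inequality for the stopped walk and Wald's identity,
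$$
\Q\big(\{\underline S_r\ge-K\}\setminus U\big)
\le\frac{\E_\Q[S_{\tau\wedge r}^2]}{\eta^2\sigma^2n}
=\frac{\E_\Q[\tau\wedge r]}{\eta^2n}\le\frac{c\,\eta}{\sqrt n}.
$$
Now read the blocks in the order $B_n,B_{n-1},\dots,B_1$. In this filtration, $S_n-S_{n-k}$ is a centered random walk and $\tau':=\inf\{k\le n:A_k\mbox{ fails}\}$ is a stopping time. By Lemma \ref{leader}, $\Q(\tau'>k)=\Q(A_k)\le c\,(k+1)^{-1/2}$. The same computation therefore gives $\Q(A_r\setminus U')\le c\,\eta/\sqrt n$.

With $p:=\lfloor n/3\rfloor$, we have
$$
G\setminus U\subset\big(\{\underline S_r\ge-K\}\setminus U\big)\cap A_p,\qquad
G\setminus U'\subset\{\underline S_p\ge-K\}\cap(A_r\setminus U').
$$
Each right-hand side is the intersection of an event of the first $p$ blocks and an event of the last $p$ blocks. By independence, (\ref{ballot}) and Lemma \ref{leader}, it has $\Q$-probability at most $c\,\eta/n$. By Lemma \ref{free}, it has $\mu_n$-measure at most $c\,\eta$. On $U\cap U'$ we have $\|\widehat Y_n-Z_n\|_\infty\le2\eta$. Thus (\ref{start}) gives
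\begin{equation}\label{ends}
\Big|\Sigma_n-\int_{G\cap U\cap U'}F(Z_n)\d\mu_n\Big|\le c\,\eta .
\end{equation}

\medskip

\noindent\textit{Step (II) (Without the inner constraints, the window is a Brownian bridge).} Let
$$
H:=U\cap U'\cap\bigcap_{k\ \rm outer}C_k,\qquad
M:=\bigcap_{k\ \rm inner}C_k,\qquad
\nu_n:=\mu_n(\,\cdot\,\cap H).
$$
The integral in (\ref{ends}) equals $\int_MF(Z_n)\d\nu_n$, and $\nu_n(M)\le1$. The measure $\nu_n$ has two useful properties.

First, for every event $E$ determined by the inner blocks,
\begin{equation}\label{domination}
\nu_n(E)\le c\,\delta^{-3/2}\,\Q(E).
\end{equation}
Indeed, $H\cap E\subset\{\underline S_{\lfloor r/2\rfloor}\ge-K\}\cap E\cap A_r$. These three events are independent, so their intersection has $\Q$-probability at most $c\,\Q(E)/r$. It does not involve the blocks $B_k$ with $\lfloor r/2\rfloor<k\le r$, and Lemma \ref{free} gives (\ref{domination}). In particular, the total mass of $\nu_n$ is bounded in $n$.

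Second, let $\mathcal G_n$ be the $\sigma$-field generated by the outer blocks and by the unordered list of the inner steps. The density of $\nu_n$ with respect to $\Q$ is $\mathcal G_n$-measurable. This is because the outer blocks and the sum of the inner steps determine $S_k$ for $k\le r$ and for $k\ge n-r$, the label of $w_n$, and all positions and labels in the outer bushes.

Put $x_n:=Z_n(0)$ and $y_n:=Z_n(1)$; both are $\mathcal G_n$-measurable. Let $N:=n-2r$, let $\bar\xi$ be the average of the inner steps, and set
$$
v_n^2:=\sum_{k\ \rm inner}(\xi_k-\bar\xi)^2,\qquad
\beta_n(t):=\frac1{v_n}\sum_{1\le i\le tN}(\xi_{r+i}-\bar\xi),\quad 0\le t\le1,
$$
with $\beta_n:=0$ if $v_n=0$. For $0\le j\le N$,
\begin{equation}\label{decomp}
\frac{S_{r+j}}{\sigma\sqrt n}=x_n+\frac jN(y_n-x_n)+\frac{v_n}{\sigma\sqrt n}\,\beta_n\Big(\frac jN\Big).
\end{equation}
Under $\Q$ the steps are i.i.d.\ with finite variance, so $v_n/(\sigma\sqrt n)\to\sqrt{1-2\delta}$ and $\max_{k\ \rm inner}|\xi_k-\bar\xi|/\sqrt n\to0$ in probability. Given $\mathcal G_n$, the inner steps are in uniformly random order. Fact \ref{rosen} then shows that, for bounded continuous $\phi$,
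$$
\E_\Q[\phi(\beta_n)\mid\mathcal G_n]\longrightarrow\E[\phi(b)]\quad\mbox{in $\Q$-probability}.
$$
This conditional expectation and $v_n$ are functions of the inner steps only. By (\ref{domination}), their convergence also holds in $\nu_n$-measure. Since the density of $\nu_n$ is $\mathcal G_n$-measurable, it follows that for bounded measurable $\psi$,
\begin{equation}\label{indep}
\int\psi(x_n,y_n)\big(\phi(\beta_n)-\E[\phi(b)]\big)\d\nu_n\longrightarrow0 .
\end{equation}

We have $-K\le S_n\le a_n$, $\nu_n$-almost everywhere, and hence $|x_n|\le\eta$ and $|y_n|\le\eta+o(1)$. So every subsequence has a further subsequence along which the image of $\nu_n$ under $(x_n,y_n)$ converges weakly to a finite measure $\rho$ on $[-\eta,\eta]^2$. Along it, by (\ref{decomp}), (\ref{indep}) and the continuity of $b$,
\begin{equation}\label{mixture}
\nu_n(Z_n\in\cdot\,)\longrightarrow\nu:=\int\P(b_\delta^{x,y}\in\cdot\,)\,\rho(\mathrm dx,\mathrm dy)\quad\mbox{weakly on }D.
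\end{equation}

\medskip

\noindent\textit{Step (III) (The inner constraints amount to positivity).} We stay on this subsequence. Fix $\varepsilon>0$. For large $n$, the following two implications hold $\nu_n$-almost everywhere.
\begin{itemize}
\item If $M$ occurs, then $\inf Z_n\ge-K/(\sigma\sqrt n)\ge-\varepsilon$.
\item If $\inf Z_n>\varepsilon$ and $R_k\le\varepsilon\sigma\sqrt n/2$ for all inner $k$, then $M$ occurs. Indeed, every particle of an inner bush then lies above $\varepsilon\sigma\sqrt n/2>a_n\ge S_n$.
\end{itemize}
By (\ref{domination}) and a union bound,
$$
\nu_n\big(M\,\triangle\,\{\inf Z_n>0\}\big)
\le\nu_n\big(|\inf Z_n|\le\varepsilon\big)+c\,\delta^{-3/2}\,n\,\Q\big(R_1>\varepsilon\sigma\sqrt n/2\big).
$$
The last term tends to $0$ by (\ref{depth}). The infimum is continuous on $D$, so by (\ref{mixture}) the upper limit of the first term is at most $\nu\{z:|\inf z|\le\varepsilon\}$. As $\varepsilon\downarrow0$, this decreases to $\nu\{z:\inf z=0\}=0$.

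We may thus replace $M$ by $\{\inf Z_n>0\}$, and $\{z:\inf z>0\}$ is a continuity set of $\nu$. For every bounded continuous $\phi$, we obtain
$$
\int_M\phi(Z_n)\d\nu_n\longrightarrow\int_{(0,\eta]^2}\E[\phi(e_\delta^{x,y})]\,\lambda(\mathrm dx,\mathrm dy),
$$
where $\lambda(\mathrm dx,\mathrm dy):=\P(\inf b_\delta^{x,y}>0)\,\rho(\mathrm dx,\mathrm dy)$. Taking $\phi=1$ shows that $\lambda$ has mass at most $1$. Now take $\phi=F$. Since the initial subsequence was arbitrary, (\ref{ends}) gives
$$
\limsup_{n\to\infty}|\Sigma_n|\le c\,\eta+\sup_{0<x,y\le\eta}\big|\E[F(e_\delta^{x,y})]\big| .
$$
As $\delta\downarrow0$, the right-hand side tends to $0$, by (\ref{toexcursion}) and because $\E[F(e)]=0$. $\square$

\section{Proof of Theorem \ref{main}}

Bounded Lipschitz functions determine weak convergence. After centering and scaling, it is therefore enough to show that $\E[F(Y_n);\mathscr S]\to0$ for $F$ as in Proposition \ref{restricted}. For each $K\ge0$, the bound (\ref{globalmin}) gives
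$$
\big|\E[F(Y_n);\mathscr S]\big|\le|\Sigma_n|+\ee^{-K}+\P\big(I_n>\tfrac32\ln n+K,\ \mathscr S\big)+\P\big(\{I_n<\infty\}\setminus\mathscr S\big).
$$
As $n\to\infty$, the first term vanishes by Proposition \ref{restricted}, and the last one vanishes because $\{I_n<\infty\}$ decreases to $\mathscr S$. By Fact \ref{tight}, the other two tend to $0$ as $K\to\infty$, uniformly in $n$. The theorem follows. $\square$

\begin{thebibliography}{99}

\bibitem{abr} L. Addario-Berry and B. Reed. Minima in branching random walks. {\it Ann. Probab.} {\bf 37} (2009), 1044--1079.

\bibitem{aidekon} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf 41} (2013), 1362--1426.

\bibitem{aidekon-shi} E. A\"id\'ekon and Z. Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. {\it Period. Math. Hungar.} {\bf 61} (2010), 43--54.

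\bibitem{billingsley} P. Billingsley. {\it Convergence of Probability Measures}, first edition. Wiley, 1968.

\bibitem{chen} X. Chen. Scaling limit of the path leading to the leftmost particle in a branching random walk. arXiv:1305.6723.

\bibitem{cmm} X. Chen, T. Madaule and B. Mallein. On the trajectory of an individual chosen according to supercritical Gibbs measure in the branching random walk. arXiv:1507.04506.

\bibitem{chl} A. Cortines, L. Hartung and O. Louidor. The structure of extreme level sets in branching Brownian motion. arXiv:1703.06529.

\bibitem{corwin-hammond} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. {\it Invent. Math.} {\bf 195} (2014), 441--508.

\bibitem{kozlov} M. V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. {\it Theory Probab. Appl.} {\bf 21} (1976), 791--804.

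\bibitem{lyons} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In {\it Classical and Modern Branching Processes}, IMA Vol. Math. Appl. {\bf 84}, Springer, 1997, 217--221.

\bibitem{mallein} B. Mallein. Asymptotic of the maximal displacement in a branching random walk. {\it Graduate J. Math.} {\bf 1} (2016), 92--104. arXiv:1605.08292.

\bibitem{pain} M. Pain. The near-critical Gibbs measure of the branching random walk. arXiv:1703.09792.

\bibitem{petrov} V. V. Petrov. {\it Sums of Independent Random Variables}. Springer, 1975.

\bibitem{revuz-yor} D. Revuz and M. Yor. {\it Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\end{thebibliography}

\end{document}
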